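\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of Jensen's trace inequality]{A short proof of Jensen's trace inequality and its equality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 46L51; 47A63}
\keywords{Jensen's trace inequality; $\tau$-measurable operator; strict convexity; Lamperti-type inequality.}

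\begin{abstract}
Let $a$ be a contraction in a semifinite von Neumann algebra $(\cM,\tau)$, let $x$ be a self-adjoint $\tau$-measurable operator, and let $f$ be a continuous convex function vanishing at $0$. Fang, He and Huang recently proved that $\tau(f(a^*xa))\le\tau(a^*f(x)a)$ when both operators are integrable, and that for strictly convex $f$ equality is equivalent to $a^*x^2a=(a^*xa)^2$. We give a short proof of this theorem using only tangent lines, the spectral theorem and the basic properties of the trace. The argument also gives the inequality for infinite traces. As an application, we recover their noncommutative Lamperti-type inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jensen's trace inequality and the equality problem}

The operator versions of Jensen's inequality, due to Davis \cite{Davis}, Choi \cite{Choi} and Hansen and Pedersen \cite{HP}, require an operator convex function. Under a trace, convexity is enough. Throughout, $\cM$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a contraction $a\in\cM$ and a continuous convex function $f$ with $f(0)=0$, the inequality in question is
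\begin{equation}\label{eq:jensen}
\tau(f(a^*xa))\le\tau(a^*f(x)a).
\end{equation}
It was obtained by Brown and Kosaki \cite{BK} for positive $x$, and by Harada and Kosaki \cite{HK10} for semibounded $\tau$-measurable $x$. Versions for positive maps and bounded operators are due to Petz \cite{Petz} and to Rahaman and Turowska \cite{RT}. Kosaki \cite{Kosaki} asked whether \eqref{eq:jensen} holds for all self-adjoint $\tau$-measurable $x$ under suitable integrability assumptions, and settled several cases.

The case of equality was studied by Harada and Kosaki \cite{HK08}. For a restricted class of functions they characterized it by $a^*x^2a=(a^*xa)^2$, and they asked whether strict convexity suffices. Both questions were answered by the following theorem of Fang, He and Huang.

\begin{theorem}[{\cite[Theorem 1.1]{FHH}}]\label{thm:main}
Let $a\in\cM$ be a contraction, let $x\in S(\cM,\tau)_h$, and let $I$ be a non-degenerate interval containing $\{0\}\cup\sigma(x)\cup\sigma(a^*xa)$. Let $f:I\to\mathbb R$ be a continuous convex function with $f(0)=0$ for which $f(a^*xa)$ and $a^*f(x)a$ belong to $L_1(\cM,\tau)$. Then \eqref{eq:jensen} holds. If $f$ is strictly convex, then \eqref{eq:jensen} is an equality exactly when $a^*x^2a=(a^*xa)^2$.
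\end{theorem}

The proof in \cite{FHH}, which is the only one known to us, has three stages. When $a$ is a $\tau$-finite projection, a conditional expectation onto an abelian subalgebra is represented by a probability kernel, and equality forces the kernel to consist of Dirac measures. General projections are reached through a net of $\tau$-finite ones, the inequality for $f\ge0$ being taken from the weak majorization theorem \cite[Theorem 3.5]{HK10}. Contractions are then handled by a dilation.

The purpose of this paper is to prove Theorem \ref{thm:main} directly, with none of these ingredients. Put $y=a^*xa$. Every tangent line $\ell$ of $f$ satisfies the operator inequality $\ell(y)\le a^*f(x)a$. We cut the spectrum of $y$ into countably many pieces, on each of which one tangent line is within $\eps|f|$ of $f$ (at most two points are left over). Then we compress to each piece and add the traces. Because the error is relative, its total is at most $\eps\tau(|f(y)|)$, even if $y$ is unbounded and $\tau(\one)=\infty$. The equality condition comes from the same estimate, with $f$ replaced by its tangent line on one side of a point.

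\subsection{Lamperti-type inequalities}

Lamperti \cite{Lamperti} described isometries of function spaces by means of an inequality whose equality case detects disjointness. For noncommutative $L_p$-spaces this was done by Yeadon \cite{Yeadon}. The following extension is the application of Theorem \ref{thm:main} on which the description of isometries of noncommutative Orlicz spaces in \cite[Theorem 1.3]{FHH} is based.

\begin{theorem}[{\cite[Theorem 1.2]{FHH}}]\label{thm:lamperti}
Let $\Phi:[0,\infty)\to[0,\infty)$ be a continuous strictly increasing function with $\Phi(0)=0$, and put $\psi(t)=\Phi(\sqrt t)$. Let $x,y\in S(\cM,\tau)$ be such that $\Phi(|x|)$, $\Phi(|y|)$ and $\Phi(|x\pm y|)$ are integrable. Then
\[
\tau(\Phi(|x+y|))+\tau(\Phi(|x-y|))\ge2\tau(\Phi(|x|))+2\tau(\Phi(|y|))
\]
for convex $\psi$, and the opposite inequality holds for concave $\psi$. If the convexity or concavity is strict, then equality is equivalent to $x^*y=xy^*=0$.
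\end{theorem}

We include a brief derivation in Section \ref{sec:lamperti}. We do not revisit the passage from this theorem to isometries.

\section{Preliminaries}

This section fixes notation and lists the elementary facts that we use.

\subsection{$\tau$-measurable operators and the trace}

Our references are \cite{DPS,FK}. We write $S(\cM,\tau)$ for the $*$-algebra of $\tau$-measurable operators, in which all sums and products are taken, and $S(\cM,\tau)_h$ and $S(\cM,\tau)_+$ for its self-adjoint and positive parts. For $x\in S(\cM,\tau)_h$, the spectrum, spectral measure and support projection are denoted by $\sigma(x)$, $e^x$ and $s(x)$. A continuous function $g$ on $\sigma(x)$ is bounded on bounded sets, so $g(x)\in S(\cM,\tau)$.

The trace extends to an additive, positively homogeneous, faithful and normal map $S(\cM,\tau)_+\to[0,\infty]$ with $\tau(w^*w)=\tau(ww^*)$. It defines a linear functional on $L_1(\cM,\tau)=\{z:\tau(|z|)<\infty\}$. If $\{p_n\}$ is a countable family of mutually orthogonal projections in $\cM$ with sum $q$, then
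\begin{equation}\label{eq:add}
\tau(qzq)=\sum_n\tau(p_nzp_n),\qquad z\in S(\cM,\tau)_+\cup L_1(\cM,\tau).
\end{equation}
For $z\ge0$ this follows from normality, since $\tau(pzp)=\tau(z^{1/2}pz^{1/2})$ for every projection $p$. It extends to $L_1(\cM,\tau)$ by linearity.

By the spectral theorem, $b\in\cM$ commutes with $z\in S(\cM,\tau)_h$ if and only if it commutes with every $e^z(-\infty,u]$, and it then commutes with every continuous function of $z$ (see \cite[Section 2.2]{DPS}). Let $x,y\in S(\cM,\tau)_h$ and $a\in\cM$. For the matrices $z=\diag(x,y)$ and $b=\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$, this says that
\begin{equation}\label{eq:inter}
xa=ay\iff e^x(-\infty,u]\,a=a\,e^y(-\infty,u]\quad\text{for all }u\in\mathbb R,
\end{equation}
and that in this case $g(x)a=ag(y)$ for every continuous $g$ on $\sigma(x)\cup\sigma(y)$.

\subsection{Tangent lines}

Let $f$ be continuous and convex on a non-degenerate interval $I$. For $r$ in the interior $\intr I$, put
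\[
\ell_r(t)=f(r)+f'_+(r)(t-r).
\]
Then $\ell_r\le f$ on $I$, with equality only at $r$ if $f$ is strictly convex. Since $\ell_r(u)\le f(u)=\ell_u(u)$ and $f'_+$ is non-decreasing,
\begin{equation}\label{eq:order}
\ell_r(t)\le\ell_u(t)\quad\text{if }r\le u\le t\text{ or }t\le u\le r\qquad(r,u\in\intr I).
\end{equation}
Moreover, for every non-degenerate interval $J\subset I$,
\begin{equation}\label{eq:sup}
f(t)=\sup\{\ell_r(t):r\in\mathbb Q\cap\intr J\},\qquad t\in J.
\end{equation}
Indeed, fix $r_0\in\intr J$ with $r_0\ne t$. For $r$ strictly between $r_0$ and $t$ we have $\ell_r(t)\ge f(r)+f'_+(r_0)(t-r)$, and the right side tends to $f(t)$ as $r\to t$. This includes endpoints at which $f$ has infinite slope.

\section{The inequality and its equality condition}

\subsection{A local form of the inequality}

Both assertions of Theorem \ref{thm:main} will be read off from one estimate.

\begin{proposition}\label{prop:local}
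Under the hypotheses of Theorem \ref{thm:main}, put
\[
y=a^*xa,\qquad d=a^*f(x)a-f(y).
\]
Let $J\subset I$ be a non-degenerate interval and let $q=e^y(J)$. If $g:I\to[0,\infty)$ is continuous and $\ell_r\le f-g$ on $I$ for all $r\in\intr J$, then
\[
\tau(qa^*g(x)aq)\le\tau(qdq).
\]
\end{proposition}

For matrices, Jensen's trace inequality is proved by testing on the eigenvectors of $y$; see \cite[Theorem 15]{HK08} for the equality case. The next lemma is a substitute for an eigenbasis. Several of its ingredients have been used before. Compression by spectral projections of $y$ appears in \cite{HK10,RT}, for four intervals on which $f$ is monotone and of constant sign. The use of tangent lines is classical; see \cite[Section 3.2.3]{NN} for a recent instance with bounded operators. Tangents at rational points and the remainders $f-\ell_r$ occur in the proof of \cite[Proposition 3.1]{FHH}, and the zeros of $f$ are counted in \cite[Lemma 3.6]{FHH}. What we add is the partition with relative error $\eps|f|$, and its use on half-lines to decide equality.

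\begin{lemma}\label{lem:partition}
Let $f$ be continuous and convex on an interval $I$, and let $J\subset I$ be a non-degenerate interval. Let $y,h\in S(\cM,\tau)_h$ satisfy $\sigma(y)\subset I$ and $\ell_r(y)\le h$ for all $r\in\intr J$. Then for every $\eps>0$ there is a countable partition of $J$ into Borel sets $B$ such that
\begin{equation}\label{eq:good}
\bigl(f(y)-\eps|f(y)|\bigr)p\le php,\qquad\text{where }p=e^y(B).
\end{equation}
\end{lemma}

\begin{proof}
For every spectral projection $p$ of $y$ and every $r\in\intr J$ we have $\ell_r(y)p\le php$. Hence \eqref{eq:good} holds for every Borel subset $B$ of one of the sets
\[
C_r=\{t\in J:f(t)-\eps|f(t)|\le\ell_r(t)\},\qquad r\in\mathbb Q\cap\intr J.
\]
It also holds for every singleton $B=\{t\}\subset J$: in this case $\ell_r(t)p\le php$ for all $r\in\intr J$, so $f(t)p\le php$ by \eqref{eq:sup}.

By \eqref{eq:sup}, the sets $C_r$ cover all points of $J$ at which $f\ne0$. If $f$ has at most two zeros in $J$, we cover them by singletons. Otherwise, by convexity, $f$ vanishes on a non-degenerate subinterval of $J$. Then $\ell_r=0$ for some $r\in\mathbb Q\cap\intr J$, and this $C_r$ contains all the zeros of $f$ in $J$. In either case we have a countable cover of $J$. Making its members disjoint gives the partition.
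\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $r\in\intr J$. Since $\ell_r$ is affine and $\ell_r(0)\le f(0)=0$,
\begin{equation}\label{eq:affine}
\ell_r(y)=a^*\ell_r(x)a+\ell_r(0)(\one-a^*a)\le a^*(f-g)(x)a.
\end{equation}
Let $\eps>0$. Lemma \ref{lem:partition}, applied to $h=a^*(f-g)(x)a$, gives mutually orthogonal projections $p_n$ with sum $q$ such that
\[
0\le p_na^*g(x)ap_n\le p_n\bigl(d+\eps|f(y)|\bigr)p_n.
\]
The operator $a^*g(x)a$ is positive and $d+\eps|f(y)|$ is integrable. So we may take traces and sum over $n$ by \eqref{eq:add}, which yields
\[
\tau(qa^*g(x)aq)\le\tau(qdq)+\eps\tau(|f(y)|).
\]
Now let $\eps\downarrow0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

We keep the notation $y$ and $d$. The link between $\tau(d)=0$ and $a^*x^2a=y^2$ is the relation $xa=ay$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:local} with $J=I$ and $g=0$ gives $\tau(d)\ge0$, which is \eqref{eq:jensen}.

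Suppose that $f$ is strictly convex and $\tau(d)=0$. For $u\in\intr I$, put
\begin{align*}
J_1&=I\cap(-\infty,u],& g_1&=(f-\ell_u)\chi_{(u,\infty)},\\
J_2&=I\cap(u,\infty),& g_2&=(f-\ell_u)\chi_{(-\infty,u)},
\end{align*}
and $q_i=e^y(J_i)$. The function $f-g_i$ equals $f$ on $J_i$ and $\ell_u$ on $I\setminus J_i$. By \eqref{eq:order}, Proposition \ref{prop:local} applies to both pairs $(J_i,g_i)$. As $q_1+q_2=\one$, we obtain
\[
\tau(q_1a^*g_1(x)aq_1)+\tau(q_2a^*g_2(x)aq_2)\le\tau(d)=0.
\]
Faithfulness gives $g_i(x)^{1/2}aq_i=0$, and so $s(g_i(x))aq_i=0$. By strict convexity, $s(g_1(x))=e^x(u,\infty)$ and $s(g_2(x))=e^x(-\infty,u)$. In particular,
\[
e^x(u,\infty)\,a\,e^y(-\infty,u)=0=e^x(-\infty,u)\,a\,e^y(u,\infty).
\]
This also holds for real $u\notin\intr I$, because one of the two open half-lines then misses $I$. Replacing $u$ by $u+1/n$ and taking strong limits, we may replace $(-\infty,u)$ by $(-\infty,u]$ in both products. Therefore
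\[
a\,e^y(-\infty,u]=e^x(-\infty,u]\,a\,e^y(-\infty,u]=e^x(-\infty,u]\,a,\qquad u\in\mathbb R.
\]
By \eqref{eq:inter} we have $xa=ay$, and hence $a^*x^2a=a^*xay=y^2$.

Conversely, suppose that $a^*x^2a=y^2$. Expanding the square shows that
\[
a^*x^2a-y^2=|xa-ay|^2+y(\one-a^*a)y.
\]
Both terms on the right are positive, so $xa=ay$. It follows that $f(x)a=af(y)$ and $y=a^*xa=a^*ay$. The latter identity gives $a^*a\,s(y)=s(y)$, while $f(0)=0$ gives $f(y)=s(y)f(y)$. Thus
\[
a^*f(x)a=a^*af(y)=f(y),
\]
and \eqref{eq:jensen} is an equality.
\end{proof}

\subsection{The inequality for infinite traces}

Following \cite{BK}, for $z\in S(\cM,\tau)_h$ we say that $\tau(z)=\tau(z_+)-\tau(z_-)$ is \emph{defined} if at least one of $\tau(z_\pm)$ is finite. Lemma \ref{lem:partition} involves no trace, so it covers this situation too.

\begin{corollary}\label{cor:infinite}
Let $a,x,I,f$ be as in Theorem \ref{thm:main}, but without the integrability assumptions. Put $k=f(a^*xa)$ and $h=a^*f(x)a$. Then
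\[
\tau(k_+)+\tau(h_-)\le\tau(k_-)+\tau(h_+)\quad\text{in }[0,\infty].
\]
In particular, \eqref{eq:jensen} holds whenever both of its sides are defined.
\end{corollary}

\begin{proof}
Let $0<\eps<1$. Inequality \eqref{eq:affine} with $J=I$ and $g=0$ needs no integrability. Hence Lemma \ref{lem:partition} gives mutually orthogonal projections $p_n$ with sum $\one$ such that
\[
p_n\bigl((1-\eps)k_++h_-\bigr)p_n\le p_n\bigl((1+\eps)k_-+h_+\bigr)p_n.
\]
Take traces, sum by \eqref{eq:add}, and let $\eps\downarrow0$. For the last assertion, \eqref{eq:jensen} is trivial if $\tau(k_-)$ or $\tau(h_+)$ is infinite. Otherwise all four traces are finite, and we rearrange.
\end{proof}

\section{The noncommutative Lamperti-type inequality}\label{sec:lamperti}

Theorem \ref{thm:lamperti} follows by comparing two $2\times2$ matrices with their diagonals. The resulting chain of inequalities is the one in \cite{FHH}, and block matrices of this kind are standard in matrix analysis (see, e.g., \cite{BL}). Let $\ttau=\tau\otimes\mathrm{Tr}$ be the trace on $M_2(\cM)$.

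\begin{proof}[Proof of Theorem \ref{thm:lamperti}]
Suppose that $\psi$ is convex, and let $z=(z_{ij})\in S(M_2(\cM),\ttau)_+$. Apply Corollary \ref{cor:infinite} to $\psi$ and $z$ with $a=\diag(\one,0)$ and with $a=\diag(0,\one)$. Adding the results gives
\begin{equation}\label{eq:pinch}
\ttau(\psi(z))\ge\tau(\psi(z_{11}))+\tau(\psi(z_{22})).
\end{equation}
For these two choices, $az^2a-(aza)^2$ equals $\diag(z_{12}z_{12}^*,0)$ and $\diag(0,z_{12}^*z_{12})$, respectively. So if $\psi$ is strictly convex and the traces are finite, Theorem \ref{thm:main} shows that \eqref{eq:pinch} is an equality exactly when $z_{12}=0$.

Put $m=x^*x+y^*y$, $c=x^*y+y^*x$, and
\[
z=\begin{pmatrix}m&c\\c&m\end{pmatrix},\qquad
w=\begin{pmatrix}x&0\\y&0\end{pmatrix},\qquad\text{so that}\quad
ww^*=\begin{pmatrix}xx^*&xy^*\\yx^*&yy^*\end{pmatrix}.
\]
Then $z$ is unitarily equivalent to $\diag(m+c,m-c)=\diag(|x+y|^2,|x-y|^2)$, and $w^*w=\diag(m,0)$. Since $\psi(0)=0$, polar decomposition shows that $\psi(v^*v)$ and $\psi(vv^*)$ have the same trace for $v=w,x,y$. Applying \eqref{eq:pinch} to $z$ and to $ww^*$, we get
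\begin{align*}
\tau(\Phi(|x+y|))+\tau(\Phi(|x-y|))=\ttau(\psi(z))
&\ge2\tau(\psi(m))=2\ttau(\psi(ww^*))\\
&\ge2\tau(\Phi(|x|))+2\tau(\Phi(|y|)).
\end{align*}
For concave $\psi$, the same argument with $f=-\psi$ reverses both inequalities. In either case the two ends of the chain are finite, and hence so are all its terms.

Under strict convexity or concavity, equality is therefore equivalent to $c=0$ and $xy^*=0$. These conditions give $x^*y=-y^*x$, and so
\[
|x^*y|^2=y^*x\,x^*y=-y^*(xy^*)x=0.
\]
Conversely, $x^*y=0$ implies $c=0$.
\end{proof}

\end{document}
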